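\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}

\title{A Short Proof of the Explicit Presentations\\ of the Dual Braid Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picantin presented the dual braid monoids of types B and D by generators and relations, using braid diagrams, a completion algorithm and a computer check. We prove his result from elementary facts about root systems. The Garside property and the embedding in the Artin-Tits group are proved as well, for all finite types at once, by rotating the Coxeter element until a given reflection is its first letter. The relations in types B and D are then read off from vectors with entries $0,\pm1$.
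\end{abstract}

\section{Introduction}

The monoid of Birman, Ko \& Lee \cite{bkl} has an analogue in each finite Coxeter type, the \emph{dual braid monoid} of Bessis \cite{bes}. In types B and D, Picantin \cite{pic} described it as an explicit submonoid of the Artin-Tits group, with an explicit presentation (Propositions \ref{B} and \ref{D} below). He checks the relations by isotopies, which in type D take place in an orbifold. He then completes the two presentations and verifies Dehornoy's cube condition by computer in $B_5$ and $D_6$. This note gives a proof that needs none of these steps and assumes nothing about dual monoids.

Recall that a \emph{Garside monoid} \cite{dp} is a cancellative monoid with right and left lcm's that contains a \emph{Garside element}: one whose left divisors and right divisors form the same finite generating set. Its \emph{simple elements} are the divisors of the least Garside element.

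\begin{notation}
As in \cite{pic}, the bracket $[x_1,\dots,x_p]$ abbreviates the relations $x_1x_2=x_2x_3=\dots=x_px_1$.
\end{notation}

Let $W$ be a finite Coxeter group, possibly reducible, with ordered simple reflections $s_1,\dots,s_n$ and set of reflections $T$. Let $\B(W)$ be its Artin-Tits group, with generators $\bs_1,\dots,\bs_n$. A \emph{reduced factorization} of $w\in W$ is a shortest word in $T$ representing $w$, and $\ell(w)$ is its length. Write $u\le w$ when $\ell(u)+\ell(u^{-1}w)=\ell(w)$, and put
\[
c=s_1\cdots s_n,\qquad P_w=\{u\in W: u\le w\},\qquad P=P_c .
\]
The dual braid monoid $M=\B^*(W)$ has generators $\ul w$ for $w\in P$, and relations $\ul 1=1$ and $\ul u\;\ul v=\ul{uv}$ for $u\le uv\le c$. We call a pair $(x,y)$ of distinct reflections \emph{admissible} if $xy\le c$.

\begin{proposition}[Bessis]\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The monoid $M$ is presented by the generators $\ul x$, $x\in T$, and the relations
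\begin{equation}\label{rel}
\ul x\;\ul y=\ul{xyx}\;\ul x\qquad\text{for $(x,y)$ admissible.}
\end{equation}
\item[\rm(ii)] It is a Garside monoid, with least Garside element $\delta=\ul c$ and lattice of simple elements $P$.
\item[\rm(iii)] It embeds in $\B(W)$, which is its group of fractions, in such a way that $\ul{s_i}\mapsto\bs_i$.
\end{enumerate}
\end{proposition}

This statement carries the difficulty of Picantin's result, and we prove it in full in Sections \ref{comb} and \ref{gen}. Its two hard points are that $P$ is a lattice and that the relations \eqref{rel} can be realized in $\B(W)$. Both were first settled case by case, in \cite{bes} and, for types B and D, in \cite{bw1}. Later proofs of the lattice property use a simplicial complex on the positive roots \cite{bw3}, quiver representations \cite{it} or the shard intersection order \cite{rea}. A case-free proof of the second point combines the geometry of the discriminant \cite{bes2} with an enumeration of the maximal chains of $P$ \cite{cd}; see \cite{ps} for a topological method, developed in affine type.

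Our shortcuts are Lemma \ref{lattice}, which obtains meets by deleting letters from a word, and Lemma \ref{lift}, which verifies \eqref{rel} on explicit signed words. We have not found these two arguments elsewhere, but their ingredients are known. Rotation of Coxeter elements goes back at least to \cite{bgp}. Induction by rotation and rank, the form $\omega$ and its invariance \eqref{inv} come from Reading \& Speyer \cite{rs}. Lemma \ref{rot} is classical, Lemma \ref{incl} is due to Brady \& Watt \cite{bw2}, and the statement of Lemma \ref{simple} is in \cite[Proposition 2.6]{djv}. The signed words are Dyer's Mikado braids. They have been used to study dual braids once (iii) is granted \cite{dg,gob,dw}, the formula of Gobet \cite{gob} being the closest to ours. Our proof of (i) is essentially that of \cite{bes}, and the passage from the lattice property to (ii) condenses the method of \cite{mic,bdm}.

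Besides the basic theory of positive and simple systems \cite[Chapter 1]{hum}, we use three classical results. Let $W$ act on its $n$-dimensional Euclidean space $V$, with roots $\Phi=\Phi^+\sqcup-\Phi^+$ of squared length $2$. Write $\rho_x$ for the positive root of $x\in T$, and put $\rho_i=\rho_{s_i}$ and $V_w=(w-1)V$.
\begin{itemize}
\item \emph{Carter's lemma} \cite{car}, \cite[\S1.2]{bes}: $\ell(w)=\dim V_w$, and a reflection $x$ satisfies $x\le w$ if and only if $\rho_x\in V_w$.
\item \emph{Matsumoto's lemma} \cite{mat}: all shortest words in the $s_i$ for $a\in W$ give the same element $\tilde a$ of $\B(W)$.
\item \emph{Ore's theorem}: a cancellative monoid with common right multiples embeds in the group having the same presentation, which is its group of fractions.
\end{itemize}

\section{Combinatorics of the divisors of a Coxeter element}\label{comb}

We begin with some immediate remarks. Since $T$ is stable under conjugation, every subword of a reduced factorization of $w$ represents an element $\le w$. In particular, $u\le w$ implies $u^{-1}w\le w$ and $wu^{-1}\le w$. By the definition of the order, for $u\le w$,
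\begin{equation}\label{shift}
v\mapsto uv\ \text{ is a poset isomorphism from $P_{u^{-1}w}$ onto the interval between $u$ and $w$.}
\end{equation}
As $V_{uv}\subset V_u+V_v$, the roots of a reduced factorization of $w$ form a basis of $V_w$, and $u\le w$ implies $V_u\subset V_w$. The $\rho_i$ being independent, a vector fixed by $c$ is fixed by each $s_i$, hence is zero. So $V_c=V$ and $T\subset P$.

Put $c'=s_2\cdots s_n$ and $H=V_{c'}=\langle\rho_2,\dots,\rho_n\rangle$. By Carter's lemma, the poset $P_{c'}$ is the same in $W$ as in the subgroup generated by $s_2,\dots,s_n$. This allows induction on $n$.

To \emph{rotate} is to replace the ordering $(s_1,\dots,s_n)$ by $(s_2,\dots,s_n,s_1)$, and each element $w$ under consideration, $c$ included, by $s_1ws_1$. Rotation preserves the order $\le$. The set $\Phi^+$ stays fixed.

\begin{lemma}\label{rot}
Every reflection $x$ equals $s_1\cdots s_k\,s_{k+1}\,s_k\cdots s_1$ for some $k\ge0$, with indices taken modulo $n$. That is, $x$ becomes the first simple reflection after $k$ rotations.
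\end{lemma}

\begin{proof}
The sum of the $c$-orbit of $\rho_x$ is fixed by $c$, so it is zero. Hence the sequence $\rho_x,\ s_1\rho_x,\ s_2s_1\rho_x,\dots$ contains a negative root. Let $s_k\cdots s_1\rho_x$ be the term preceding the first negative one. It equals $\rho_{k+1}$, the only positive root that $s_{k+1}$ makes negative.
\end{proof}

\begin{lemma}\label{incl}
If $u,v\in P$ and $V_u\subset V_v$, then $u\le v$.
\end{lemma}

\begin{proof}
Let $x\le w\le c$ with $x\in T$. Then $xw\le w$ and $xw\le xc$, while $\rho_x$ lies in $V_w$ and not in $V_{xc}$. Comparing dimensions gives
\begin{equation}\label{cut}
V_{xw}=V_w\cap V_{xc}.
\end{equation}
If $u\neq1$, choose a reflection $x\le u$. Then $x\le v$ by Carter's lemma, and $V_{xu}\subset V_{xv}$ by \eqref{cut}. So $xu\le xv$ by induction on $\ell(u)$, and $u\le v$ by \eqref{shift}.
\end{proof}

Let $\Pi_w$ be the simple system of the root system $\Phi\cap V_w$ that lies in $\Phi^+$. It is a basis of $V_w$. Its elements have nonnegative $\rho_1$-coordinate, so
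\begin{equation}\label{face}
\text{every positive root in $V_w\cap H$ is a nonnegative combination of $\Pi_w\cap H$.}
\end{equation}

\begin{lemma}\label{simple}
Every $w\in P$ is the product, in some order, of the reflections with roots in $\Pi_w$.
\end{lemma}

\begin{proof}
We use induction on $n$, and assume $w\ne1$. If $s_1\not\le w$, then $\rho_1\notin V_w$, so $s_1$ keeps the roots of $\Phi^+\cap V_w$ positive and $\Pi_{s_1ws_1}=s_1\Pi_w$. In that case a rotation does not change the assertion. By Lemma \ref{rot}, we may therefore rotate until $s_1\le w$.

Now $w'=s_1w\le c'$, and $\Pi_{w'}=\Pi_w\cap H$ by \eqref{cut} and \eqref{face}. The one remaining element of $\Pi_w$ is $\rho_1$, because $\rho_1$ lies in $V_w$ and is not a nonnegative combination of other positive roots. As $w=s_1w'$, the induction hypothesis for $w'$ finishes the proof.
\end{proof}

\begin{lemma}\label{lattice}
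The poset $P$ is a lattice.
\end{lemma}

\begin{proof}
As $P$ is finite and has a greatest element, it suffices to show that any $u,v\in P$ have a meet. We use induction on $n$, and assume $v\ne c$. Choose a reflection $x\le cv^{-1}$, so that $v\le xc$. After rotating, we have $x=s_1$, that is, $v\le c'$.

Factor $u$ as in Lemma \ref{simple} and delete the letters whose roots are not in $H$. This leaves an element $u'\le u$ with $V_{u'}$ spanned by $\Pi_u\cap H$, and $u'\le c'$ by Lemma \ref{incl}. If $w\le u$ and $w\le v$, then $V_w$ is spanned by roots of $V_u\cap H$. Hence $V_w\subset V_{u'}$ by \eqref{face}, and $w\le u'$ by Lemma \ref{incl}. So $\{u,v\}$ has the same lower bounds as $\{u',v\}$. The latter pair lies in $P_{c'}$, and has a meet by induction.
\end{proof}

\section{Dual monoids for Artin-Tits groups of finite type}\label{gen}

\begin{proof}[Proof of Proposition \ref{main}(i)]
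The relations \eqref{rel} hold in $M$. Conversely, we must show that they connect any two reduced factorizations of an element $w\in P$. Note that adjacent letters of such a factorization form an admissible pair.

Let $(x_1,\dots,x_k)$ be the factorization of Lemma \ref{simple}. The relations transform it into $(x_1x_2x_1,\dots,x_1x_kx_1,x_1)$, which is the conjugate of $(x_2,\dots,x_k,x_1)$ by $x_1$. After $j$ such steps the first letter is $x_1\cdots x_jx_{j+1}x_j\cdots x_1$, with indices modulo $k$. By Lemma \ref{rot} for the root system $\Phi\cap V_w$, every reflection $x\le w$ arises in this way. By induction on $\ell(w)$, all reduced factorizations of $w$ that begin with $x$ are connected to one another.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(ii)]
For $u\in P$, define a map $\lambda_u$ from $P\times M$ to itself by
\[
\lambda_u(p,m)=\bigl(ud,\ \ul{d^{-1}p}\;m\bigr),\qquad\text{where } d=u^{-1}c\wedge p .
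\]
Then $\lambda_1$ is the identity. Suppose $u\le uv\le c$, and now put $d=v^{-1}c\wedge p$ and $e=(uv)^{-1}c\wedge p$. Both $u^{-1}c$ and $vd$ lie between $v$ and $c$. So \eqref{shift} gives $(uv)^{-1}c\le v^{-1}c$, whence $e=(uv)^{-1}c\wedge d$, and then $u^{-1}c\wedge vd=ve$. As $e\le d\le p$, we get
\[
\lambda_u\lambda_v(p,m)=\bigl(uve,\ \ul{e^{-1}d}\;\,\ul{d^{-1}p}\;m\bigr)=\lambda_{uv}(p,m).
\]
Thus $M$ acts on $P\times M$. Write $m\cdot(1,1)=(h(m),r(m))$. The map $\lambda_u$ multiplies the product $\ul p\,m$ on the left by $\ul u$, and $\lambda_c(p,m)=(c,\ul p\,m)$. Therefore
\[
m=\ul{h(m)}\;r(m),\qquad u\le h(\ul u\,m),\qquad r(\delta m)=m .
\]
By the third formula, $\delta$ can be cancelled on the left. Since $\delta=\ul{cu^{-1}}\;\ul u$, so can each $\ul u$, and $M$ is left cancellative.

By the first two formulas, a common right multiple of $\ul u$ and $\ul v$ is a right multiple of $\ul{u\vee v}$. So $\ul u$ and $\ul v$ have a right lcm of the form $\ul u\;\ul{v'}=\ul v\;\ul{u'}$ with $u',v'\in P$. Such squares can be pasted: if $ab'=ba'$ is a right lcm of $a,b$, and $a'g'=ga''$ is one of $a',g$, then left cancellation shows that $ab'g'=bga''$ is one of $a,bg$. Filling a rectangle with squares gives a right lcm for any two products of generators. Right cancellation and left lcm's follow by symmetry, as $\ul w\mapsto\ul{w^{-1}}$ is an anti-isomorphism onto the monoid attached to $c^{-1}=s_n\cdots s_1$.

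Finally, $M$ maps to $W$ and is graded by $\ell$, so any word in $T$ representing $\ul w$ is a reduced factorization of $w$. Hence the left divisors of $\ul w$, and likewise its right divisors, are the distinct elements $\ul u$ with $u\le w$. So $\delta$ is a Garside element, with lattice of divisors $P$. Any Garside element is a multiple of all the atoms $\ul x$, $x\in T$, hence of their lcm $\delta$.
\end{proof}

For (iii) we need to lift the reflections to $\B(W)$. Let $f$ be a linear form on $V$ that vanishes on no root. In a word $s_{i_1}\cdots s_{i_k}$ for $w$, not necessarily a shortest one, attach to the $j$-th letter the root $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\rho_{i_j}$, and set
\[
b_f(w)=\bs_{i_1}^{\varepsilon_1}\cdots\bs_{i_k}^{\varepsilon_k},\qquad \varepsilon_j=\operatorname{sign}f(\gamma_j).
\]
This does not depend on the word. Indeed, let $a\in W$ send $\Phi^+$ to $\{\gamma\in\Phi:f(\gamma)<0\}$, and put $a_j=s_{i_j}\cdots s_{i_1}a$. Then $a_j$ is shorter than $a_{j-1}$ in the generators $s_i$ exactly when $a_{j-1}^{-1}\rho_{i_j}=a^{-1}\gamma_j$ is negative, that is, when $\varepsilon_j=1$. So $\bs_{i_j}^{\varepsilon_j}=\tilde a_{j-1}\tilde a_j^{-1}$ in both cases, and the product telescopes to $\tilde a\,\tilde a_k^{-1}$, where $a_k=w^{-1}a$.

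Let $\omega$ be the alternating bilinear form with $\omega(\rho_i,\rho_j)=-(\rho_i,\rho_j)\ge0$ for $i<j$. For $x\in T$, define
\[
L(x)=b_f(x),\qquad f=\omega(\,\cdot\,,\rho_x)+\eta,
\]
where $\eta$ is a sufficiently small linear form that is positive on $\Phi^+$. Thus a letter with root $\gamma$ receives the sign of $\omega(\gamma,\rho_x)$, or the sign of $\gamma$ if this number is zero. For example, $L(s_i)=\bs_i$, and $L(s_1s_2s_1)=\bs_1\bs_2\bs_1^{-1}$ in type $A_2$.

Let $\hat\omega$ and $\hat L$ be defined in the same way from the ordering $(s_2,\dots,s_n,s_1)$. For $j>1$, put $k_j=\omega(\rho_1,\rho_j)=\hat\omega(\rho_j,\rho_1)$. Then $s_1\rho_j=\rho_j+k_j\rho_1$ and $s_1\rho_1=-\rho_1$. Evaluating on pairs of simple roots gives
\begin{equation}\label{inv}
\hat\omega(s_1\mu,s_1\nu)=\omega(\mu,\nu)\qquad\text{for all }\mu,\nu\in V.
\end{equation}

\begin{lemma}\label{lift}
Let $x,y\in T$.
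\begin{enumerate}
\item[\rm(a)] If $\rho_x\in H$, then $L(x)=\hat L(x)$.
\item[\rm(b)] We have $L(x)=\bs_1\,\hat L(s_1xs_1)\,\bs_1^{-1}$.
\item[\rm(c)] If $(x,y)$ is admissible, then $L(xyx)=L(x)L(y)L(x)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use a word for $x$ in $s_2,\dots,s_n$. Its roots lie in $H$, where $\omega$ and $\hat\omega$ agree.

(b) As all $k_j\ge0$, we have $\omega(\rho_1,\rho_x)\ge0$. Suppose first that this number is zero. Then $\rho_x$ lies in the span of $\rho_1$ and the $\rho_j$ with $k_j=0$, so $x$ is a word in the corresponding simple reflections. The forms $\omega$ and $\hat\omega$ agree on that span. Hence $L(x)=\hat L(x)$, this element commutes with $\bs_1$, and $s_1xs_1=x$.

Suppose now $\omega(\rho_1,\rho_x)>0$. Then $x\ne s_1$, so $\hat x=s_1xs_1$ has positive root $s_1\rho_x$. Take a word for $\hat x$ and add $s_1$ at both ends to get a word for $x$. The first letter has root $\rho_1$ and receives the sign $+$. The last has root $s_1\hat x\rho_1=-x\rho_1\in-\rho_1+\R\rho_x$ and receives the sign $-$. A letter that had root $\gamma$ in the word for $\hat x$ now has root $s_1\gamma$, and $\omega(s_1\gamma,\rho_x)=\hat\omega(\gamma,\rho_{\hat x})$ by \eqref{inv}. When this number is zero, we have $\gamma\ne\pm\rho_1$, so $\gamma$ and $s_1\gamma$ have the same sign. Each inner letter thus keeps the exponent it had in $\hat L(\hat x)$.

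(c) By (b), rotation does not change the assertion, so we may assume $x=s_1$. Then $y\le c'$, so $\rho_y\in H$. Now (b) and (a) give $L(s_1ys_1)=\bs_1\hat L(y)\bs_1^{-1}=\bs_1L(y)\bs_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(iii)]
By (i), (ii) and Ore's theorem, $M$ embeds in its group of fractions $G$, which is presented by \eqref{rel}. By Lemma \ref{lift}(c), $L$ defines a morphism $G\to\B(W)$ with $\ul{s_i}\mapsto\bs_i$.

The $\ul{s_i}$ generate $G$. Indeed, by the proof of (i), every reflection occurs in a word obtained from $(s_1,\dots,s_n)$ through \eqref{rel}, and each new letter lies in the subgroup of $G$ generated by the previous ones. To obtain an inverse morphism, it therefore suffices to check the braid relations on the $\ul{s_i}$.

Let $i<j$, and let $m$ be the order of $s_is_j\in P$. For $k\ge0$, let $g_k\in M$ be the generator attached to the reflection $s_i(s_is_j)^k$, so that $g_0=g_m=\ul{s_i}$ and $g_1=\ul{s_j}$. Every product $g_kg_{k+1}$ equals $D=\ul{s_is_j}$, whence $g_kD=Dg_{k+2}$. If $m=2k+1$, this gives $g_1D^k=D^kg_0$. If $m=2k$, it gives $g_1D^{k-1}g_0=D^{k-1}g_{m-1}g_m=D^k$. These are the braid relations.
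\end{proof}

It remains to list the admissible pairs. As $c-1$ is invertible, each $x\in T$ determines, up to a scalar, a vector $\nu(x)\neq0$ with $(c-1)\nu(x)\in\R\rho_x$.

\begin{lemma}\label{list}
A pair $(x,y)$ of reflections is admissible if and only if $\rho_y\perp\nu(x)$. A family of brackets, each made of reflections with coplanar roots, presents $M$ provided that its pairs of cyclically consecutive letters are exactly the admissible pairs.
\end{lemma}

\begin{proof}
The pair is admissible if and only if $y\le xc$, that is, $\rho_y\in V_{xc}$. The hyperplane $V_{xc}$ is orthogonal to the line fixed by $xc$, and a vector $\nu$ on this line satisfies $(c-1)\nu=(x-1)\nu\in\R\rho_x$. This proves the first claim.

Let $z,x,y$ be cyclically consecutive in a bracket. The pairs $(x,y)$ and $(x,xzx)$ are admissible, and $\nu(x)^\perp$ cuts the plane of the bracket in a line, since it does not contain $\rho_x$. Hence $y=xzx$, and the relation $xy=zx$ is \eqref{rel}.
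\end{proof}

\section{The dual monoid for type B}\label{secB}

From now on $t,s,r,q$ denote integers between $1$ and $n$, and roots are written up to a scalar. The group $\B(B_n)$ has generators $\tau_1,\si_1,\dots,\si_{n-1}$. Its relations are $\tau_1\si_1\tau_1\si_1=\si_1\tau_1\si_1\tau_1$, $\si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1}$, and commutation for all other pairs. Picantin's generators are $\tau_1$ and, for $t>s$,
\begin{equation}\label{genB}
\al_{ts}=(\si_{t-1}\cdots\si_{s+1})\si_s(\si_{t-1}\cdots\si_{s+1})^{-1},\qquad
\tau_t=\al_{t1}\tau_1\al_{t1}^{-1},\qquad
\be_{ts}=\tau_s^{-1}\al_{ts}\tau_s .
\end{equation}

\begin{proposition}[Picantin]\label{B}
These elements generate a submonoid of $\B(B_n)$ isomorphic to the dual braid monoid $\B^*(B_n)$. It is a Garside monoid with least Garside element $\al_{n,n-1}\cdots\al_{21}\tau_1$, and it is presented by
\begin{align*}
&[\al_{ts},\tau_s,\be_{ts},\tau_t]&&(t>s),\\
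&[\al_{ts},\al_{sr},\al_{tr}],\ [\be_{ts},\al_{sr},\be_{tr}],\ [\al_{ts},\be_{sr},\be_{tr}]&&(t>s>r),\\
&[\al_{ts},\tau_r],\ [\tau_t,\al_{sr}],\ [\be_{tr},\tau_s]&&(t>s>r),\\
&[\al_{ts},\al_{rq}],\ [\al_{ts},\be_{rq}],\ [\be_{ts},\al_{rq}],\ [\al_{tq},\al_{sr}],\ [\be_{tq},\al_{sr}],\ [\be_{tq},\be_{sr}]&&(t>s>r>q).
\end{align*}
\end{proposition}

\begin{proof}
We first obtain the presentation of $M$, and then identify its generators in $\B(B_n)$.

(i) Give the names $\al_{ts},\be_{ts},\tau_t$ to the reflections of $\R^n$ with roots $e_t-e_s$, $e_t+e_s$, $e_t$. The roots in each bracket are then coplanar. Take $c=\al_{n,n-1}\cdots\al_{21}\tau_1$, so that $c(\nu_1,\dots,\nu_n)=(\nu_2,\dots,\nu_n,-\nu_1)$. The coordinates $\nu_i$ of $\nu(x)$ are as follows.
\begin{equation}\label{vec}
\begin{array}{c|ccc}
x& i\le s& s<i\le t& t<i\\ \hline
\al_{ts}&0&1&0\\
\be_{ts}&-1&0&1\\
\tau_t&-1&-1&1
\end{array}
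\end{equation}
By Lemma \ref{list}, $x$ can be followed by $\al_{ji}$, $\be_{ji}$ or $\tau_i$ exactly when $\nu_i=\nu_j$, $\nu_i=-\nu_j$ or $\nu_i=0$, respectively. We sort the admissible pairs $(x,y)$ by the set of indices that occur in them.

For two indices $t>s$ and $x=\al_{ts},\tau_s,\be_{ts},\tau_t$, the pair $(\nu_s,\nu_t)$ is $(0,1)$, $(-1,1)$, $(-1,0)$, $(-1,-1)$. So $y=\tau_s,\be_{ts},\tau_t,\al_{ts}$, which is the first line of the presentation.

For three indices $t>s>r$, we find the fifteen pairs of the second and third lines:
\[
\begin{array}{c|c|l}
x&(\nu_r,\nu_s,\nu_t)&y\\ \hline
\al_{ts}&(0,0,1)&\al_{sr},\ \be_{sr},\ \tau_r\\
\al_{sr}&(0,1,0)&\al_{tr},\ \be_{tr},\ \tau_t\\
\be_{tr}&(-1,0,0)&\al_{ts},\ \be_{ts},\ \tau_s\\
\al_{tr}&(0,1,1)&\al_{ts}\\
\be_{ts}&(-1,-1,0)&\al_{sr}
\end{array}
\qquad
\begin{array}{c|c|l}
x&(\nu_r,\nu_s,\nu_t)&y\\ \hline
\be_{sr}&(-1,0,1)&\be_{tr}\\
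\tau_t&(-1,-1,-1)&\al_{sr}\\
\tau_s&(-1,-1,1)&\be_{tr}\\
\tau_r&(-1,1,1)&\al_{ts}
\end{array}
\]

For four indices $t>s>r>q$, the reflections $x$ and $y$ commute, so we may assume that $t$ occurs in $x$. For $x=\al_{ts},\be_{ts},\al_{tq},\be_{tq},\al_{tr},\be_{tr}$, the coordinates of $\nu(x)$ at the two remaining indices are $(0,0)$, $(-1,-1)$, $(1,1)$, $(0,0)$, $(0,1)$, $(-1,0)$. This gives the fourth line. By Lemma \ref{list}, the brackets present $M$.

(ii) By Proposition \ref{main}, $M$ is a Garside monoid with the stated Garside element, and it embeds in $\B(B_n)$ with $\al_{i+1,i}\mapsto\si_i$ and $\tau_1\mapsto\tau_1$. The brackets contain the relations
\[
\al_{t,t-1}\al_{t-1,s}=\al_{ts}\al_{t,t-1},\qquad \al_{t1}\tau_1=\tau_t\al_{t1},\qquad \al_{ts}\tau_s=\tau_s\be_{ts}.
\]
These force the images of the other generators to be the elements \eqref{genB}.
\end{proof}

\section{The dual monoid for type D}

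The group $\B(D_n)$ has generators $\tau_1,\si_1,\dots,\si_{n-1}$. Its relations are $\tau_1\si_2\tau_1=\si_2\tau_1\si_2$, $\si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1}$, and commutation for all other pairs. Define $\al_{ts}$ as in \eqref{genB}, and put
\begin{equation}\label{genD}
\be_{t1}=(\si_{t-1}\cdots\si_2)\tau_1(\si_{t-1}\cdots\si_2)^{-1}\quad(t>1),\qquad
\be_{ts}=\al_{s1}^{-1}\be_{t1}\al_{s1}\quad(t>s>1).
\end{equation}

\begin{proposition}[Picantin]\label{D}
The $\al_{ts}$ and $\be_{ts}$ generate a submonoid of $\B(D_n)$ isomorphic to the dual braid monoid $\B^*(D_n)$. It is a Garside monoid with least Garside element $\al_{n,n-1}\cdots\al_{21}\be_{21}$, and it is presented by
\begin{align*}
&[\al_{ts},\al_{sr},\al_{tr}],\ [\al_{ts},\be_{sr},\be_{tr}]&&(t>s>r),\\
&[\be_{ts},\al_{sr},\be_{tr}],\ [\be_{tr},\al_{s1}],\ [\be_{tr},\be_{s1}]&&(t>s>r>1),\\
&[\be_{ts},\be_{t1},\al_{s1}],\ [\be_{ts},\al_{t1},\be_{s1}]&&(t>s>1),\\
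&[\al_{ts},\al_{rq}],\ [\al_{ts},\be_{rq}],\ [\al_{tq},\al_{sr}],\ [\be_{tq},\al_{sr}]&&(t>s>r>q),\\
&[\be_{ts},\al_{rq}],\ [\be_{tq},\be_{sr}]&&(t>s>r>q>1),\\
&[\al_{t1},\be_{t1}]&&(t>1).
\end{align*}
\end{proposition}

\begin{proof}
(i) Name the reflections as in Section \ref{secB}. Again the roots in each bracket are coplanar. Take $c=\al_{n,n-1}\cdots\al_{21}\be_{21}$, so that
\[
c(\nu_1,\dots,\nu_n)=(-\nu_1,\nu_3,\dots,\nu_n,-\nu_2).
\]
On the coordinates $2,\dots,n$ this is the Coxeter element of type B. So, for $s>1$, the vectors $\nu(\al_{ts})$ and $\nu(\be_{ts})$ have $\nu_1=0$ and are otherwise given by \eqref{vec}. The vectors $\nu(\al_{t1})$ and $\nu(\be_{t1})$ have $\nu_1=1$ and $\nu_1=-1$ respectively, and are otherwise given by the row $\tau_t$ of \eqref{vec}.

The admissible pairs without the index $1$ are therefore those of type B on the indices $2,\dots,n$ that contain no $\tau$. They match the brackets above in which $1$ does not occur. We sort the other pairs by their indices.

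The indices $t>1$ give $[\al_{t1},\be_{t1}]$. The indices $t>s>1$ give twelve pairs:
\[
\begin{array}{c|c|l}
x&(\nu_1,\nu_s,\nu_t)&y\\ \hline
\al_{ts}&(0,0,1)&\al_{s1},\ \be_{s1}\\
\al_{s1}&(1,-1,1)&\al_{t1},\ \be_{ts}\\
\al_{t1}&(1,-1,-1)&\al_{ts},\ \be_{s1}
\end{array}
\qquad
\begin{array}{c|c|l}
x&(\nu_1,\nu_s,\nu_t)&y\\ \hline
\be_{ts}&(0,-1,0)&\al_{t1},\ \be_{t1}\\
\be_{s1}&(-1,-1,1)&\be_{t1},\ \be_{ts}\\
\be_{t1}&(-1,-1,-1)&\al_{ts},\ \al_{s1}
\end{array}
\]
These are the pairs of the first line of the presentation with $r=1$, and of the third line.

For the indices $t>s>r>1$, the two reflections commute, so we may assume that $y$ is $\al_{i1}$ or $\be_{i1}$. In both cases the condition is $\nu_i=0$. By the three-index table of Section \ref{secB}, it holds exactly for $(x,i)=(\al_{ts},r)$, $(\al_{sr},t)$, $(\be_{tr},s)$. This gives the fourth line with $q=1$ and the two commutations of the second line. By Lemma \ref{list}, the brackets present $M$.

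(ii) Proposition \ref{main} gives the Garside structure, and an embedding in $\B(D_n)$ with $\al_{i+1,i}\mapsto\si_i$ and $\be_{21}\mapsto\tau_1$. The images of the $\al_{ts}$ are found as in type B. The relations $\al_{t,t-1}\be_{t-1,1}=\be_{t1}\al_{t,t-1}$ and $\be_{t1}\al_{s1}=\al_{s1}\be_{ts}$ show that the images of the $\be_{ts}$ are the elements \eqref{genD}.
\end{proof}

\end{document}
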